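# Sharp absolute and relative errors for a weak approximation with asymptotic expansion and Malliavin weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the error of the scheme of Takahashi and Yamada (2016), which approximates an elliptic diffusion with noise level $\varepsilon$ by composing $n$ asymptotic expansions of order $m$. The error is $O(\varepsilon^{m+1}n^{-r})$ for bounded Borel functions and $O(\varepsilon^{m+2}n^{-r})$ for Lipschitz functions. Here $r=\lfloor m/2\rfloor+1$, or $r=\lceil m/2\rceil$ if the drift has a term of order $\varepsilon^2$. Our main result bounds the *relative* error for arbitrary rare events and transition densities, including the large deviation regime, and shows that far in the tails the order rises to $2m+1$. The estimates hold on every time partition and cover the Euler–Maruyama scheme. A local volatility example gives matching lower bounds.

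## 1. Introduction

Many expectations of interest in finance are very small. Examples are the price of a deep out-of-the-money (OTM) option and the probability of a large loss. An approximation of such a quantity is informative only if its error is small compared with the quantity itself.

Asymptotic expansions based on Watanabe (1987) give explicit approximations for small noise diffusions, but they deteriorate in the tails. Takahashi and Yamada (2016) proposed to restart the expansion along a time partition. If $Q_t$ is the expansion of order $m$ of the diffusion semigroup $P_t$, their scheme is
$$P_Tf\simeq Q_{s_n}\cdots Q_{s_1}f,\qquad s_1+\dots+s_n=T.$$
On a uniform partition, their main theorem bounds the error by $C\varepsilon^{m+1}n^{-m/2}$ for smooth or Lipschitz $f$, and by $C\varepsilon^{m+1}n^{-(m-1)/2}$ for bounded Borel $f$. They also observed numerically that two or three steps greatly reduce the relative error at deep OTMs. An absolute error bound cannot account for this.

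Absolute errors at a fixed noise level are well understood. For the Euler–Maruyama scheme, Bally and Talay (1996a, 1996b) treated bounded Borel functions and densities. Their density estimates were refined by Konakov and Mammen (2002), Guyon (2006) and Gobet and Labart (2008). Bally and Rey (2016) studied general schemes in total variation. Arbitrary order for irregular functions or heat kernels was obtained by Yamada (2019), Iguchi and Yamada (2021) and, under a Hörmander condition, Rey (2024). Iguchi et al. (2021) combined expansions and weak approximation with deep learning.

Less is known about rare events. A density error bound $Cn^{-k}e^{-c|y-x|^2}$, divided by a Gaussian lower bound for the true density, gives relative convergence only up to distances of order $\sqrt{\log n}$. Results on discretized large deviation actions, such as Hong, Jin and Sheng (2021) and Jin (2026), reach much further but concern the logarithmic scale.

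This paper proves that, for every Borel set of probability at least $e^{-\lambda^2}$ with $\lambda\ge1$, the relative error of the Takahashi–Yamada scheme is at most
$$C\varepsilon^{m+1}\Big(\frac{\lambda^{a}}{n^{r}}+\frac{\lambda^{3m+3}}{n^{2m+1}}\Big),\tag{1.1}$$
whenever this quantity is below a fixed threshold. The exponents $a\in\{1,2,3\}$ and $r$ are given in (3.2). We also improve all three parts of the main theorem of Takahashi and Yamada, and we show that the new bounds are attained. To our knowledge, (1.1) is new even for $m=0$, which contains the Euler–Maruyama scheme.

Several ingredients are classical. Telescoping the error and smoothing on the longer time interval comes from Bally and Talay, and our class of kernels is close to Guyon's. Cameron–Martin shifts and parity arguments are standard in heat kernel asymptotics [Watanabe (1987), Ben Arous (1988)]. The logarithmic gradient estimates follow Bakry and Émery (1985) and Hamilton (1993); see also Sheu (1991). The additional idea is to measure errors against a weight transported by the exact semigroup, with derivatives taken at the scale $\varepsilon/\lambda$. This avoids the loss of a factor $e^{C\lambda^2}$.

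Section 2 contains the setting and the tools. Section 3 states the local and global estimates, and Section 4 draws consequences for computation. Section 5 gives the lower bounds, and Section 6 concludes. Theorems 1–4 are proved in the Appendix.

## 2. Preparation

Let $B$ be a $d$-dimensional Brownian motion. For $\varepsilon\in(0,1]$ and $x\in\mathbf R^N$, consider
$$X_t^{x,\varepsilon}=x+\int_0^t(b_0+\varepsilon b_1+\varepsilon^2b_2)(X_s^{x,\varepsilon})\,ds+\varepsilon\int_0^t\sigma(X_s^{x,\varepsilon})\,dB_s .\tag{2.1}$$
All coefficients belong to $C_b^\infty$, that is, they are bounded together with all their derivatives. Takahashi and Yamada consider the cases in which only one $b_i$ is nonzero. We assume throughout the following condition, which is discussed in Remark 3.

**[UH]** There is $c_0>0$ such that $A(x):=\sigma(x)\sigma(x)^\top\ge c_0I$ for all $x$.

Put $P_tf(x)=E[f(X_t^{x,\varepsilon})]$, let $\theta_t$ be the flow of $b_0$, and write $\langle z\rangle=(1+|z|^2)^{1/2}$. The standard normal density is denoted by $\varphi$. We take $T=1$. A general horizon reduces to this one on replacing $b_i,\sigma$ by $Tb_i,\sqrt T\sigma$.

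Constants depend only on $N,d,m,c_0$, on bounds for the coefficients and their derivatives, and on the orders of the derivatives or norms being estimated. The numbered constants $c_1,\dots,c_4$ do not depend on those orders.

### 2.1. Tools from Malliavin calculus

A family of random vectors is *uniformly nondegenerate* if it is bounded in every $\mathbf D^{k,p}$ and the inverse determinants of its Malliavin matrices are bounded in every $L^p$. We use two standard facts; see Ikeda and Watanabe (1989, Chapter V) and Nualart (2006, Sections 2.1–2.3).

**(M1)** Consider an SDE on $[0,1]$ whose coefficients are continuous in time and uniformly $C_b^\infty$ in the state and in a finite-dimensional parameter. Let $\xi$ be its solution started at $x$. Then $\xi_1-x$ is a smooth $\mathbf D^\infty$-valued function of $x$ and the parameter, and it is bounded with all its derivatives in every $\mathbf D^{k,p}$. For the Jacobian $J$ of the flow, $\sup_u|J_u^{\pm1}|$ is bounded in every $L^p$. If the diffusion coefficient is $\eta\sigma$, the Malliavin matrix of $\xi_1/\eta$ is
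$$\int_0^1J_1J_u^{-1}A(\xi_u)(J_1J_u^{-1})^\top du .$$
Under [UH], its inverse determinant is therefore bounded in every $L^p$.

**(M2)** Let $F$ range over a uniformly nondegenerate family in $\mathbf R^N$, and let $G\in\mathbf D^\infty$. The signed measure $E[G1_{\{F\in dz\}}]$ has a smooth density $p_{F,G}$, and
$$|\partial^\beta p_{F,G}(z)|\le C\|G\|_{\mathbf D^{N+|\beta|,4}}\;\mathbb P(|F|\ge|z|)^{1/2}.\tag{2.2}$$
This follows by integrating by parts against the indicator of the orthant with vertex $z$ that points away from the origin. If $F$ and $G$ depend smoothly on a parameter $\vartheta$, then so does $p_{F,G}$, and
$$\partial_\vartheta p_{F,G}=p_{F,\partial_\vartheta G}-\sum_i\partial_i\,p_{F,\,G\partial_\vartheta F^i}.\tag{2.3}$$

We also use that the upper Burkholder–Davis–Gundy constant for continuous martingales in $L^p$, $p\ge2$, is $O(\sqrt p)$ [Barlow and Yor (1982)].

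### 2.2. The weighted norms

The next lemma is of a known type. We prove it because uniformity in $\varepsilon$ is essential.

**Lemma 1.** *Let $b_*,c_*,g\in C_b^\infty$ with $\inf g>0$, and put $\mathcal L=\frac{\varepsilon^2}2\sum A^{ij}\partial_{ij}+b_*\cdot\nabla$. Let $\psi$ be the bounded solution of $\partial_t\psi=\mathcal L\psi+c_*\psi$, $\psi_0=g$. The following hold for $t\le1$, with $C$ depending also on bounds for $b_*,c_*$ and their gradients, but not on $g$ or $\varepsilon$.*

1. *$\varepsilon^2t\,|\nabla\log\psi_t|^2\le C\log(C\|g\|_\infty/\psi_t)$.*
2. *If $c_*=0$, then $\|\nabla\log\psi_t\|_\infty\le C\|\nabla\log g\|_\infty$.*

*Proof.* By the Feynman–Kac formula, $v=\log\psi$ is bounded with all its derivatives. Put $\Gamma=A\nabla v\cdot\nabla v$ and $\mathcal H=\partial_t-\mathcal L-\varepsilon^2A\nabla v\cdot\nabla$. Since $\partial_tv=\mathcal Lv+\frac{\varepsilon^2}2\Gamma+c_*$, we have
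$$\mathcal Hv=c_*-\tfrac{\varepsilon^2}2\Gamma,\qquad \mathcal H\Gamma=2A\nabla v\cdot\nabla(\mathcal Lv+c_*)-\mathcal L\Gamma .$$
The third derivatives cancel in the last expression. By [UH] and Young's inequality,
$$\mathcal H\Gamma\le-\varepsilon^2c_0^2|\nabla^2v|^2+C\varepsilon^2|\nabla v||\nabla^2v|+C|\nabla v|^2+C|\nabla c_*|^2\le K(\Gamma+|\nabla c_*|^2)$$
for a constant $K$. The maximum principle gives part 2. Moreover, $\Psi=v+\frac{\varepsilon^2}2te^{-Kt}\Gamma$ satisfies $\mathcal H\Psi\le C$. Hence $\Psi\le\log\|g\|_\infty+C$, which is part 1. $\square$

Fix $\lambda\ge1$ and $y\in\mathbf R^N$, and set
$$h=\varepsilon/\lambda,\qquad D_i=h\partial_i,\qquad w_0(x)=h^{-N}e^{-\langle(x-y)/h\rangle},\qquad w_u=P_uw_0 .$$
Apply Lemma 1 to $w_0+\nu$ and let $\nu\downarrow0$. This gives
$$w_u(x')\le e^{C|x-x'|/h}\,w_u(x),\qquad 0\le u\le1.\tag{2.4}$$

**Definition 1.** For $f\in C_b^\infty$ and an integer $k\ge0$, define the possibly infinite quantities
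$$\|f\|_{k,u}=\sum_{|\alpha|\le k}\sup\frac{|D^\alpha f|}{w_u},\qquad \|f\|_{-k,u}=\inf\Big\{\sum_{|\alpha|\le k}\|f_\alpha\|_{0,u}:\ f=\sum_{|\alpha|\le k}D^\alpha f_\alpha,\ f_\alpha\in C_b^\infty\Big\}.$$
Let $k,l\in\mathbf Z$, and let $G$ be an operator attached to a time interval of length $t$. Then $\|G\|_{k\to l}$ is the least constant such that $\|Gf\|_{l,u+t}\le\|G\|_{k\to l}\|f\|_{k,u}$ for all $u\in[0,1-t]$ and all $f$ of finite norm.

These operator norms are submultiplicative when the time lengths are added. For every $k\in\mathbf Z$, the definition gives
$$\|f\|_{k-1,u}\le\|f\|_{k,u},\qquad\|D_if\|_{k-1,u}\le\|f\|_{k,u},\qquad\|P_t\|_{0\to0}\le1.\tag{2.5}$$

## 3. Sharp weak approximation with asymptotic expansion

Let $Y_t^{x,\varepsilon}=(X_t^{x,\varepsilon}-\theta_tx)/\varepsilon$. It extends smoothly to $\varepsilon=0$, where it is Gaussian. Put $\bar X_t^{x,\varepsilon}=\theta_tx+\varepsilon Y_t^{x,0}$. The Malliavin weights $\Phi_t^j$ of Takahashi and Yamada (2016, Theorem 1) are constructed by integration by parts so that
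$$E[g(Y_t^{x,0})\Phi_t^j]=\frac1{j!}\,\partial_\varepsilon^j\big|_{\varepsilon=0}E[g(Y_t^{x,\varepsilon})],\qquad g\in C_b^\infty .$$
We use no other property of them. For a fixed integer $m\ge0$, the one-step operator and its error are
$$Q_tf(x)=E\Big[f(\bar X_t^{x,\varepsilon})\Big(1+\sum_{j=1}^m\varepsilon^j\Phi_t^j\Big)\Big],\qquad\Delta_t=P_t-Q_t.\tag{3.1}$$
Define
$$a=\begin{cases}2,&m\text{ odd},\\3,&m\text{ even and }b_2\equiv0,\\1,&m\text{ even and }b_2\not\equiv0,\end{cases}\qquad r=\frac{m+a-1}2.\tag{3.2}$$
Thus $r=\lfloor m/2\rfloor+1$ if $b_2\equiv0$, and $r=\lceil m/2\rceil$ otherwise.

We begin with the local estimates. They are uniform in $\varepsilon$, $\lambda$ and $y$.

**Theorem 1.** *Let $t\in(0,1]$, $\eta=\varepsilon\sqrt t$, $\zeta=\lambda\sqrt t$ and $k,l\in\mathbf Z$.*

1. *If $l\ge k$, then $\|P_t\|_{k\to l}\le C(1+\zeta^{-1})^{l-k}$.*
2. *If $\zeta\le1$, and either $l\ge k$ or $l=k-a$, then $\|\Delta_t\|_{k\to l}\le C\eta^{m+1}\zeta^{k-l}$.*
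3. *There is $c_3\in(0,1]$ such that, if $\zeta>1$ and $\eta\zeta^3\le c_3$, then $\|\Delta_t\|_{k\to l}\le C(\eta\zeta^3)^{m+1}$ for all $k,l$.*

*Proof.* See Appendix A. $\square$

Now let $\pi:0=t_0<\dots<t_n=1$ be any partition, with steps $s_i=t_i-t_{i-1}$. Put $Q_\pi=Q_{s_n}\cdots Q_{s_1}$ and
$$\mathcal E(\lambda)=\varepsilon^{m+1}\sum_{i=1}^n\big(\lambda^as_i^{r+1}+\lambda^{3m+3}s_i^{2m+2}\big).\tag{3.3}$$
Let $p(x,y)$ and $q_\pi(x,y)$ be the kernels of $P_1$ and $Q_\pi$. The next theorem compares their difference with $p$ itself.

**Theorem 2.** *There is $c>0$ with the following property. Let $\omega=\langle(y-\theta_1x)/\varepsilon\rangle$ and suppose that $\mathcal E(\omega)\le c$. Then, for all multi-indices $\alpha,\beta$,*
$$|\partial_x^\alpha\partial_y^\beta(q_\pi-p)(x,y)|\le C\,\mathcal E(\omega)\,(\omega/\varepsilon)^{|\alpha|+|\beta|}\,p(x,y).$$
*In particular, $|q_\pi(x,y)/p(x,y)-1|\le C\mathcal E(\omega)$.*

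*Proof.* See Appendix B. $\square$

Our main result concerns expectations.

**Theorem 3.** *There are $C,c>0$ such that the following hold for all $\varepsilon\in(0,1]$ and all partitions $\pi$.*

1. *For every Lipschitz function $f$,*
$$\|P_1f-Q_\pi f\|_\infty\le C\,\mathrm{Lip}(f)\,\varepsilon^{m+2}\sum_is_i^{r+1}.$$
2. *For every bounded Borel function $f$,*
$$\|P_1f-Q_\pi f\|_\infty\le C\|f\|_\infty\,\varepsilon^{m+1}\sum_is_i^{r+1}.$$
3. *Let $x\in\mathbf R^N$, and let $\lambda\ge1$ satisfy $\mathcal E(\lambda)\le c$. For every Borel function with $|f(y)|\le Me^{\lambda|y-\theta_1x|/\varepsilon}$ for all $y$,*
$$|P_1f(x)-Q_\pi f(x)|\le C\,\mathcal E(\lambda)\big(P_1|f|(x)+Me^{-\lambda^2}\big).$$
*In particular, every Borel set $S$ with $\mathbb P(X_1^{x,\varepsilon}\in S)\ge e^{-\lambda^2}$ satisfies*
$$\Big|\frac{Q_\pi1_S(x)}{\mathbb P(X_1^{x,\varepsilon}\in S)}-1\Big|\le C\,\mathcal E(\lambda).$$

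*Proof.* See Appendix C. $\square$

**Remark 1.** On the uniform partition, the bounds compare as follows.

| Error | Takahashi and Yamada (2016) | Theorem 3 |
|---|---|---|
| smooth or Lipschitz $f$ | $\varepsilon^{m+1}n^{-m/2}$ | $\varepsilon^{m+2}n^{-r}$ |
| bounded Borel $f$ | $\varepsilon^{m+1}n^{-(m-1)/2}$ | $\varepsilon^{m+1}n^{-r}$ |
| relative, probability $\ge e^{-\lambda^2}$ | none | (1.1) |

For a digital payoff and $m=1$, the earlier bound gives no convergence in $n$, whereas the order is one. For $m=2$ and $b_2\equiv0$, the order improves from $1/2$ to $2$.

On their grids $t_i=(i/n)^\gamma$, the sum $\sum s_i^{r+1}$ is of order $n^{-r}$, $n^{-r}(1+\log n)$ or $n^{-\gamma(r+1)}$, according as $\gamma$ is above, equal to or below $r/(r+1)$.

**Remark 2.** For a given $\varepsilon$, one may replace $(b_1,b_2)$ by $(b_1+\varepsilon b_2,0)$ before expanding. This changes the scheme but not the diffusion, and the constants remain uniform. The order $\lfloor m/2\rfloor+1$ is therefore available for every equation (2.1).

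**Remark 3.** Takahashi and Yamada state their hypothesis as $\det A(x)>0$. For estimates uniform in $x$, it has to be read uniformly, as in [UH]. Indeed, take $N=d=m=n=1$, drift $\varepsilon^2$, and $\sigma>0$ with $\inf\sigma=0$. Then
$$\Phi_1^1=B_1/\sigma(x)+\sigma'(x)(B_1^3-3B_1)/2 .$$
Choose points $x_k$ at mutual distance at least $2$ with $\sigma(x_k)\to0$. Let $f=\operatorname{sgn}(\cdot-x_k)$ on each $(x_k-1,x_k+1)$ and $f=0$ elsewhere. Then $Q_1f(x_k)\to\infty$, although $|f|\le1$.

## 4. Computation of small probabilities

In this section the partition is uniform.

### 4.1. The number of time steps

For $n=1$, the bound (1.1) is of order $(\varepsilon\lambda^3)^{m+1}$. Its second term dominates as long as $n\le\lambda^2$. Far in the tails, passing from one step to two thus divides the bound by about $2^{2m+1}$, which is $8$ for $m=1$ and $32$ for $m=2$. Theorem 3 also reaches the large deviation scale.

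**Corollary 1.** *Assume $r\ge1$ and fix $I\ge1$. Let $S_\varepsilon$ be Borel sets with $\mathbb P(X_1^{x,\varepsilon}\in S_\varepsilon)\ge e^{-I/\varepsilon^2}$. The relative error of $Q_\pi1_{S_\varepsilon}(x)$ tends to zero whenever*
$$n\,\varepsilon^{(2m+2)/(2m+1)}\to\infty .$$

*Proof.* Take $\lambda=\sqrt I/\varepsilon$. If $m\ge1$, then $a\le m+1$. If $m=0$, then $r\ge1$ forces $a=3$, and the two terms of (3.3) coincide. In both cases $\mathcal E(\lambda)\le C_I(n^{-r}+\varepsilon^{-2m-2}n^{-2m-1})\to0$. $\square$

### 4.2. Comparison with the Euler–Maruyama scheme

If $m=0$ and $b_0=b_2=0$, then $Q_\pi$ is the Euler–Maruyama scheme. For it, Corollary 1 asks for $n\gg\varepsilon^{-2}$. With one Malliavin weight, $n\gg\varepsilon^{-4/3}$ is enough, and with two, $n\gg\varepsilon^{-6/5}$.

Taking $\varepsilon=1$ in Theorem 2 shows that the Euler–Maruyama density of any uniformly elliptic SDE with $C_b^\infty$ coefficients satisfies
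$$\Big|\frac{q_\pi(x,y)}{p(x,y)}-1\Big|\le C\frac{\langle y-x\rangle^3}n\qquad\text{for }\langle y-x\rangle\le c\,n^{1/3}.$$
This replaces the range $\sqrt{\log n}$ mentioned in the Introduction by $n^{1/3}$.

## 5. Example: a local volatility model

Let $N=d=1$ and $b_0=b_1=0$. Let $\sigma\in C_b^\infty$ satisfy $\inf\sigma>0$ and $\sigma(x)=1+x$ near $0$. Put $b_2=\iota\sigma$, where $\iota=0$ for odd $m$ and $\iota\in\{0,1\}$ for even $m$. Near its starting point, $1+X^{0,\varepsilon}$ follows the Black–Scholes dynamics. All three cases of (3.2) occur.

**Theorem 4.** *In this model there are $c,\lambda_0>0$ such that the following hold for every partition $\pi$.*

1. *There is $g$ with $\|g\|_\infty\le1$ and $\mathrm{Lip}(g)\le1$ such that, for all sufficiently small $\varepsilon$, the function $f=g(\cdot/\varepsilon)$ satisfies*
$$|P_1f(0)-Q_\pi f(0)|\ge c\,\varepsilon^{m+1}\sum_is_i^{r+1}.$$
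2. *For every $\lambda\ge\lambda_0$ there is an interval $I$ such that, for all sufficiently small $\varepsilon$, the function $f=1_{\varepsilon I}$ satisfies $P_1f(0)\ge e^{-\lambda^2}$ and*
$$|P_1f(0)-Q_\pi f(0)|\ge c\,\mathcal E(\lambda)\,P_1f(0).$$

*Proof.* See Appendix D. $\square$

In part 1 we have $\mathrm{Lip}(f)\le1/\varepsilon$, so it matches both parts 1 and 2 of Theorem 3. Part 2 shows that neither term of (3.3) can be reduced.

## 6. Concluding remarks

We have found the exact worst-case order of the absolute and relative errors of the Takahashi–Yamada scheme, jointly in the noise level, the partition and the rarity of the event.

The lower bounds are proved as $\varepsilon\to0$ for each fixed $\pi$ and $\lambda$, so we do not claim that the condition in Corollary 1 is necessary. The results concern the bias of the scheme, and not the variance of a Monte Carlo implementation. The CEV and SABR models used in the experiments of Takahashi and Yamada lie outside both their hypotheses and ours. Relative error bounds for such degenerate models are a natural next problem.

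## Appendix A: Proof of Theorem 1

We first rescale one step to unit time. Let $W$ be a Brownian motion. For $\eta,\tau\in[-1,1]$, let
$$d\xi_u=(\tau^2b_0+\tau\eta b_1+\eta^2b_2)(\xi_u)\,du+\eta\sigma(\xi_u)\,dW_u,\qquad\xi_0=x.\tag{A.1}$$
Write $\xi_u^0=\theta_{\tau^2u}x$ and
$$Z=\frac{\xi_1-\xi_1^0}\eta=\int_0^1(\partial_\eta\xi_1)(\nu\eta)\,d\nu .$$
By (M1), $Z$ is uniformly nondegenerate, and its derivatives in $(\eta,\tau,x)$ are bounded in every $\mathbf D^{k,p}$. Let $\rho(\eta,\tau,x,z)$ be its density, and put
$$R(\eta,\tau,x,z)=\frac1{m!}\int_0^1(1-\nu)^m(\partial_\eta^{m+1}\rho)(\nu\eta,\tau,x,z)\,d\nu .$$

If $\tau=\sqrt t$ and $\eta=\varepsilon\tau$, then $Y_t^{x,\varepsilon}$ has the law of $\tau Z$. Hence (3.1) replaces $\rho$ by its Taylor polynomial of degree $m$ in $\eta$, and
$$P_tf(x)=\int f(\theta_tx+\eta z)\,\rho\,dz,\qquad\Delta_tf(x)=\eta^{m+1}\int f(\theta_tx+\eta z)\,R\,dz.\tag{A.2}$$

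**Lemma 2.** *There is $c_1>0$ such that $\rho$, $R$ and each of their derivatives in $(\eta,\tau,x,z)$ are bounded by $Ce^{-c_1|z|^2}$. The moments $M_\alpha=\int z^\alpha R\,dz$ satisfy*
$$|\partial_x^\beta M_\alpha(\eta,\tau,x)|\le C\tau^{a-|\alpha|},\qquad|\alpha|<a,\quad0\le\eta\le\tau.\tag{A.3}$$

*Proof.* Gronwall's lemma gives $|Z|\le C(1+\sup_u|\int_0^u\sigma(\xi)\,dW|)$. The martingale has bounded quadratic variation, so $\mathbb P(|Z|\ge|z|)\le Ce^{-2c_1|z|^2}$. The first assertion follows from (2.2) and (2.3). In particular, all derivatives of $M_\alpha$ are bounded.

Since $\int\rho\,dz=1$, we have $M_0=0$. The substitution $(\eta,\tau,W)\mapsto(-\eta,-\tau,-W)$ preserves (A.1) and changes the sign of $Z$. Therefore
$$M_\alpha(-\eta,-\tau,x)=(-1)^{m+1+|\alpha|}M_\alpha(\eta,\tau,x).$$
The integer $m+a$ is always odd. For $|\alpha|=a-1$, the function $M_\alpha$ is thus odd in $(\eta,\tau)$, and (A.3) follows.

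The remaining case is $a=3$, $|\alpha|=1$. Here $M_\alpha$ is even, so its gradient in $(\eta,\tau)$ vanishes at the origin. Also $b_2\equiv0$, so $E[Z]=0$ for every $\eta$ when $\tau=0$. Hence $M_\alpha(0,0,x)=0$, and Taylor's formula gives (A.3). $\square$

The next lemma compares the derivatives of $\rho$ with the Gaussian density $\rho(0,\tau,x,\cdot)$, with no loss in the exponent.

**Lemma 3.** *If $0\le\eta\le\langle z\rangle^{-3}$, then*
$$|\partial_\eta^j\partial_x^\alpha\partial_z^\beta\rho(\eta,\tau,x,z)|\le C\langle z\rangle^{3j+2|\alpha|+|\beta|}\rho(0,\tau,x,z).$$
*Consequently, there is $c_2\in(0,1]$ such that $\rho(0,\tau,x,z)\le2\rho(\eta,\tau,x,z)$ whenever $0\le\eta\langle z\rangle^3\le c_2$.*

*Proof.* Write $\omega=\langle z\rangle$. At $\eta=0$, the vector $Z$ equals $Z^0=\mu+\int_0^1K_u\,dW_u$. Here $\mu$ is deterministic and $K_u=J_1^0(J_u^0)^{-1}\sigma(\xi_u^0)$, where $J^0$ is the Jacobian of $\xi^0$. Put $\Sigma=\int_0^1K_uK_u^\top du$ and $v=\Sigma^{-1}z$. The functions $\mu,K,\Sigma,\Sigma^{-1}$ are bounded with all their derivatives in $(\tau,x)$, and
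$$C^{-1}\rho(0,\tau,x,z)\le e^{v\cdot\mu-v\cdot z/2}\le C\rho(0,\tau,x,z).\tag{A.4}$$
For bounded $\omega$, the estimate follows from Lemma 2. We may therefore assume $\omega\ge\omega_0$, with $\omega_0$ chosen in Step 2.

*Step 1: a Cameron–Martin shift.* For $|y|\le2$, let $\xi^{\eta,y}$ solve (A.1) with the additional drift $\sigma(\xi_u)K_u^\top\Sigma^{-1}y$. Fact (M1) applies to $S(\eta,y)=\xi_1^{\eta,y}-\xi_1^0$. At $(\eta,y)=(0,0)$ we have $S=0$, $\partial_\eta S=Z^0$ and $\partial_yS=I$. Taylor's formula gives $S(\eta,\eta z)/\eta=z+Z^0+U$, where
$$U=\eta\int_0^1(1-\nu)\,S''(\nu\eta,\nu\eta z)[(1,z),(1,z)]\,d\nu .$$
For $\eta\le\omega^{-3}$ and $i\ge0$, it follows that
$$\|\partial_\eta^i\partial_x^\alpha\partial_z^\beta U\|_{\mathbf D^{k,p}}\le C(\eta\omega^{i+2}+i\omega^{i+1})\le C\omega^{3i-1}.\tag{A.5}$$
By (A.5) and (M1), the vectors $F=Z^0+U$ are uniformly nondegenerate in this range.

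Shifting $W$ by $\int_0^\cdot K_u^\top v\,du$ turns $Z$ into $z+F$. The Cameron–Martin formula gives
$$E[g(Z)]=E\big[g(z+F)\,e^{-v\cdot(Z^0-\mu)-v\cdot z/2}\big].$$
Write $Z^0=F-U$ and evaluate the densities at $z$. We obtain
$$\rho(\eta,\tau,x,z)=e^{v\cdot\mu-v\cdot z/2}\;p_{F,\,\exp(v\cdot U)}(0).\tag{A.6}$$

*Step 2: an exponential moment.* Let $\Xi_u=(\xi_u^{\eta,\eta z}-\xi_u^0)/\eta$, and let $\Xi^0$ be its limit at $\eta=0$. Then $U=\Xi_1-\Xi_1^0$. With $\xi=\xi^{\eta,\eta z}$,
$$d\Xi=\Big[\tau^2\frac{b_0(\xi)-b_0(\xi^0)}\eta+\tau b_1(\xi)+\eta b_2(\xi)+\sigma(\xi)K^\top v\Big]du+\sigma(\xi)\,dW .$$
Gronwall's lemma gives $\|\sup_u|\Xi_u|\|_{L^p}\le C(\omega+\sqrt p)$, with $C$ independent of $p$, and the same holds for $\Xi^0$. In particular $e^{v\cdot U}$ has all moments, locally uniformly in $z$. It is thus a smooth $\mathbf D^\infty$-valued function of the parameters, as needed in (A.6).

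Since $\xi-\xi^0=\eta\Xi$, subtracting the two equations gives
$$d(\Xi-\Xi^0)=\tau^2\nabla b_0(\xi^0)(\Xi-\Xi^0)\,du+\mathsf a_u\,du+\mathsf b_u\,dW_u,$$
where $|\mathsf a_u|\le C\eta(\omega+|\Xi_u|)^2$ and $|\mathsf b_u|\le C\eta|\Xi_u|$. The Burkholder–Davis–Gundy and Gronwall inequalities yield $\|U\|_{L^p}\le C\eta(\omega^2+p)$. Hence $\|v\cdot U\|_{L^p}\le C_*(1+p\omega^{-2})$ for all $p\ge1$, with $C_*$ independent of $p$. Therefore
$$E\,e^{8|v\cdot U|}\le\sum_{p\ge0}\frac{(16C_*)^p}{p!}\big(1+p^p\omega^{-2p}\big)\le C\tag{A.7}$$
as soon as $\omega^2\ge\omega_0^2:=32eC_*$.

*Step 3: differentiation.* By (2.3), a derivative $\partial_\eta^j\partial_x^\alpha\partial_z^\beta$ of the last factor in (A.6) is a finite sum of terms $\pm(\partial^\gamma p_{F,G})(0)$. In each term, $G$ is $e^{v\cdot U}$ times a product of parameter derivatives of $F$ and $v\cdot U$, with $j$ derivatives in $\eta$ altogether.

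By (A.5), a factor with $i$ derivatives in $\eta$ is $O(\omega^{3i})$ in every $\mathbf D^{k,p}$, and $v\cdot U$ itself is bounded in these spaces. By (A.7) and Hölder's inequality, $\|G\|_{\mathbf D^{k,4}}\le C\omega^{3j}$. So each term is $O(\omega^{3j})$, by (2.2).

The first factor in (A.6) does not depend on $\eta$. Each derivative in $x$ costs at most $C\omega^2$, and each derivative in $z$ at most $C\omega$. Together with (A.4), this proves the estimate. The last assertion follows by integrating the case $j=1$, $\alpha=\beta=0$ in $\eta$. $\square$

**Proof of Theorem 1.** Let $\tau=\sqrt t$, and note that $\zeta=\eta/h$. For a kernel $\kappa(x,z)$ and a probability measure $\varpi$ on $[0,1]$, put
$$G_\varpi[\kappa]f(x)=\int_0^1\!\!\int\kappa(x,z)f(\theta_tx+\nu\eta z)\,dz\,\varpi(d\nu),\qquad G=G_{\delta_1}.$$
Thus $P_t=G[\rho]$ and $\Delta_t=\eta^{m+1}G[R]$. Let $\Theta=(\nabla\theta_t)^{-1}$. The chain rule and integration by parts in $z$ give
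$$D_iG_\varpi[\kappa]=G_\varpi[h\partial_{x_i}\kappa]+\sum_jG_\varpi[(\partial_i\theta_t^j)\kappa]D_j,\tag{A.8}$$
$$G_\varpi[\kappa]D_j=\sum_i\big(D_iG_\varpi[\Theta_{ij}\kappa]-G_\varpi[h\partial_{x_i}(\Theta_{ij}\kappa)]\big),\tag{A.9}$$
$$G[\kappa]D_j=-\zeta^{-1}G[\partial_{z_j}\kappa].\tag{A.10}$$

By (2.4) and Jensen's inequality, $w_{u+t}(x)=E[w_u(\theta_tx+\eta Z)]\ge e^{-C\zeta}w_u(\theta_tx)$. Using (2.4) again, we find a constant $L$ such that
$$w_u(\theta_tx+\nu\eta z)\le e^{L\zeta\langle z\rangle}w_{u+t}(x),\qquad\nu\in[0,1].\tag{A.11}$$

*The case $\zeta\le1$.* Call $\kappa$ *regular* if it and each of its derivatives in $(x,z)$ are bounded by $Ce^{-c|z|^2}$, with uniform constants. For such a kernel,
$$\|G_\varpi[\kappa]\|_{k\to k}\le C,\qquad\|G[\kappa]\|_{k\to l}\le C\zeta^{k-l}\quad(l\ge k).\tag{A.12}$$
The first bound follows from (A.11) when $k=0$. It extends to $k>0$ by (A.8) and to $k<0$ by (A.9). For the second bound there are three cases.

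- If $k\ge0$, move the derivatives to the right by (A.8), and remove at most $l-k$ of them by (A.10).
- If $k<0\le l$, remove all the derivatives in $D^\alpha G[\kappa]D^\gamma$ in the same way. There are at most $l-k$ of them.
- If $l<0$, remove at most $l-k$ derivatives from $G[\kappa]D^\gamma$, so that at most $|l|$ remain. Move these to the left by (A.9).

By Lemma 2, $\rho$ and $R$ are regular. So (A.12) proves part 1 for $\zeta\le1$, and part 2 for $l\ge k$.

For $l=k-a$, expand $f$ at $\theta_tx$. With $\varpi(d\nu)=a(1-\nu)^{a-1}d\nu$, Taylor's formula reads
$$G[R]=\sum_{|\alpha|<a}\frac{\zeta^{|\alpha|}}{\alpha!}G_{\delta_0}[M_\alpha\varphi]D^\alpha+\sum_{|\alpha|=a}\frac{\zeta^a}{\alpha!}G_\varpi[z^\alpha R]D^\alpha .$$
Since $\eta\le\tau\le\zeta$, (A.3) shows that $\zeta^{|\alpha|-a}M_\alpha\varphi$ is regular. By (A.12) and (2.5), $\|G[R]\|_{k\to k-a}\le C\zeta^a$. This completes part 2.

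*The case $\zeta>1$.* Put $t_*=\lambda^{-2}/2$. By (2.5) and the previous case,
$$\|P_t\|_{k\to l}\le\|P_{t_*}\|_{0\to l}\,\|P_{t-2t_*}\|_{0\to0}\,\|P_{t_*}\|_{k\to0}\le C.$$
This completes part 1.

For part 3, it suffices by (2.5) to prove $\|D^\alpha G[R]D^\gamma\|_{0\to0}\le C\zeta^{3m+3}$ for all $\alpha,\gamma$. By (A.8) and (A.10), this operator is $G[\kappa]$, where $\kappa$ is a finite sum of bounded functions of $x$ times terms $(h\partial_x)^{\alpha'}(\zeta^{-1}\partial_z)^{\beta'}R$. Set $L'=\max\{1,2L/c_1\}$ and $c_3=c_2/L'^3$.

On $\{\langle z\rangle>L'\zeta\}$ we have $L\zeta\langle z\rangle\le c_1\langle z\rangle^2/2$. By Lemma 2 and (A.11), this region contributes at most $Cw_{u+t}(x)$ to $\int|\kappa(x,z)|\,w_u(\theta_tx+\eta z)\,dz$.

On $\{\langle z\rangle\le L'\zeta\}$ we have $\eta\langle z\rangle^3\le c_2$. Since $h\zeta^2=\eta\zeta\le1$, Lemma 3 gives
$$|\kappa(x,z)|\le C\zeta^{3m+3}\rho(0,\tau,x,z)\le2C\zeta^{3m+3}\rho(\eta,\tau,x,z).$$
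By (A.2), this region contributes at most $2C\zeta^{3m+3}P_tw_u(x)=2C\zeta^{3m+3}w_{u+t}(x)$. Part 3 follows. $\square$

## Appendix B: Proof of Theorem 2

The operators $Q_t$ need not preserve positivity, so the stability of their products has to be proved. Put $c_4=c_3^{m+1}$.

**Proposition 1.** *Suppose that $\lambda=1$ or $\mathcal E(\lambda)\le c_4$. Then $\|P_1-Q_\pi\|_{k\to l}\le C\mathcal E(\lambda)$ for all integers $k\le l$.*

*Proof.* Write $\eta_i=\varepsilon\sqrt{s_i}$, $\zeta_i=\lambda\sqrt{s_i}$ and $e_i=\eta_i^{m+1}(\zeta_i^a+\zeta_i^{3m+3})$. Then $\sum e_i=\mathcal E(\lambda)\le2$.

Call step $i$ *short* if $\zeta_i\le1$, and *long* otherwise. If $\lambda=1$, there are no long steps. Otherwise every long step satisfies $\eta_i\zeta_i^3\le c_3$, so that $\|\Delta_{s_i}\|_{k\to l}\le Ce_i$ by Theorem 1.

Let $Q_{[j]}=Q_{s_j}\cdots Q_{s_1}$, with $Q_{[0]}$ the identity. Telescoping gives
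$$P_{t_j}-Q_{[j]}=\sum_{i=1}^jP_{t_j-t_i}\Delta_{s_i}Q_{[i-1]}.\tag{B.1}$$

*Step 1: one term of the sum.* Put $K_{ji}=e_i+s_i(t_j-t_{i-1})^{-1/2}$, so that $\sum_{i\le j}K_{ji}\le4$. We claim that
$$\|P_{t_j-t_i}\Delta_{s_i}\|_{k\to l}\le C(t_j-t_{i-1})^{-(l-k)/2}K_{ji}.\tag{B.2}$$
This is immediate for a long step. For a short step, put $u=t_j-t_i$, and use Theorem 1 with $\eta_i^{m+1}\le\sqrt{s_i}$ and $\lambda\ge1$. If $u\le s_i$, then
$$\|P_u\|_{l\to l}\|\Delta_{s_i}\|_{k\to l}\le Cs_i^{1/2}s_i^{-(l-k)/2}.$$
If $u>s_i$, then
$$\|P_u\|_{k-a\to l}\|\Delta_{s_i}\|_{k\to k-a}\le Cu^{-(l-k)/2}\eta_i^{m+1}\big(\zeta_i^a+(s_i/u)^{a/2}\big)\le Cu^{-(l-k)/2}\big(e_i+s_iu^{-1/2}\big).$$
Since $t_j-t_{i-1}=u+s_i$, both bounds imply (B.2).

*Step 2: a Gronwall inequality.* Suppose that nonnegative numbers $\mathcal N_j$ satisfy
$$\mathcal N_j\le C+C\sum_{i=1}^jK_{ji}\,\mathcal N_{i-1},\qquad0\le j\le n.\tag{B.3}$$
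Put $\mathcal N_j^*=\max_{i\le j}\mathcal N_i$ and $\delta=1/(4C)$. The indices with $t_j-t_{i-1}<\delta^2$ contribute at most $2\delta$ to $\sum_is_i(t_j-t_{i-1})^{-1/2}$. Hence
$$\mathcal N_j^*\le C+C\sum_{i\le j}(e_i+s_i/\delta)\,\mathcal N_{i-1}^*+\tfrac12\mathcal N_j^* .$$
The usual discrete Gronwall lemma now bounds $\mathcal N_j$ independently of $\pi$.

*Step 3: stability and smoothing.* By (B.1) and (B.2), the numbers $\mathcal N_j=\|Q_{[j]}\|_{k\to k}$ satisfy (B.3). They are therefore bounded, for each $k$.

Next let $l>k$, and take $\mathcal N_0=0$ and $\mathcal N_j=t_j^{(l-k)/2}\|Q_{[j]}\|_{k\to l}$. We bound the $i$th term of (B.1) as follows.

- If $t_{i-1}\le t_j/2$, use (B.2) and the stability just proved. The term has norm at most $Ct_j^{-(l-k)/2}K_{ji}$.
- If $t_{i-1}>t_j/2$, use (B.2) with indices $l\to l$. The term has norm at most $Ct_j^{-(l-k)/2}K_{ji}\mathcal N_{i-1}$.

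Since $\|P_{t_j}\|_{k\to l}\le Ct_j^{-(l-k)/2}$, inequality (B.3) holds again. Thus
$$\|Q_{[j]}\|_{k\to l}\le Ct_j^{-(l-k)/2},\qquad l\ge k,\quad j\ge1.\tag{B.4}$$

*Step 4: summation.* It remains to show that $\|P_{1-t_i}\Delta_{s_i}Q_{[i-1]}\|_{k\to l}\le Ce_i$.

If step $i$ is long, or is short with $s_i\ge1/3$, then $\|\Delta_{s_i}\|_{k\to l}\le Ce_i$, and stability suffices. Otherwise $1-t_i\ge1/3$ or $t_{i-1}\ge1/3$. In these two cases we use, respectively,
$$\|P_{1-t_i}\|_{k-a\to l}\|\Delta_{s_i}\|_{k\to k-a}\|Q_{[i-1]}\|_{k\to k}\quad\text{and}\quad\|P_{1-t_i}\|_{l\to l}\|\Delta_{s_i}\|_{l+a\to l}\|Q_{[i-1]}\|_{k\to l+a}.$$
By Theorem 1 and (B.4), the middle factor is at most $Ce_i$ and the outer factors are bounded. Summing (B.1) with $j=n$ finishes the proof. $\square$

**Proof of Theorem 2.** By (A.2) and Lemma 2, the kernels $p$ and $q_\pi$ are smooth and have Gaussian tails. Define
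$$p_\lambda(x,y)=w_1(x)=\int p(x,y')\,h^{-N}e^{-\langle(y'-y)/h\rangle}\,dy' .$$

We can write $\delta_0=\sum_{|\gamma|\le2N}\partial^\gamma g_\gamma$ with continuous, compactly supported $g_\gamma$. To see this, multiply $\delta_0=\partial_1^2\cdots\partial_N^2\prod_iz_i^+$ by a cutoff function and use Leibniz's rule. Let $\phi_\nu$ be a mollifier supported in the ball of radius $\nu\le h$. Then
$$D^\beta\phi_\nu(\cdot-y)=\sum_\gamma D^{\beta+\gamma}\big[\phi_\nu*h^{-N}g_\gamma((\cdot-y)/h)\big],$$
and each bracket is bounded by $Cw_0$.

Apply Proposition 1 to this function, with $k=-2N-|\beta|$ and $l=|\alpha|$, and let $\nu\downarrow0$. Whenever $\lambda=1$ or $\mathcal E(\lambda)\le c_4$, we obtain
$$h^{|\alpha|+|\beta|}\,|\partial_x^\alpha\partial_y^\beta(q_\pi-p)(x,y)|\le C\,\mathcal E(\lambda)\,p_\lambda(x,y)\qquad\text{for all }x,y.\tag{B.5}$$

We now compare $p_\lambda$ with $p$. The density of $X^{x,\varepsilon}_{1/2+t}$ solves the forward equation, which has the form in Lemma 1 with $b_*,c_*$ bounded in $C_b^\infty$ uniformly in $\varepsilon$. This density is positive by the strong maximum principle, and at $t=0$ it is at most $C\varepsilon^{-N}$ by Lemma 2.

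Add $\nu>0$ to the initial datum, apply part 1 of Lemma 1 at $t=1/2$, and let $\nu\downarrow0$. For a sufficiently large constant $C_1$, the function
$$\Lambda(y)=\big(\log(C_1\varepsilon^{-N}/p(x,y))\big)^{1/2}$$
then satisfies $|\nabla\Lambda|\le C/\varepsilon$.

By Lemma 2, at least half the mass of $p(x,\cdot)$ lies within distance $C\varepsilon$ of $\theta_1x$. So $\Lambda\le C$ at some point of that ball, and hence $\Lambda(y)\le C\omega$, where $\omega=\langle(y-\theta_1x)/\varepsilon\rangle$. Consequently, for a constant $C_0\ge1$ and all $y'$,
$$\log\frac{p(x,y')}{p(x,y)}=\Lambda(y)^2-\Lambda(y')^2\le2\Lambda(y)\big(\Lambda(y)-\Lambda(y')\big)\le\frac{C_0\omega}{2\varepsilon}|y-y'| .$$
Inserting this in the definition of $p_\lambda$ gives
$$p_\lambda(x,y)\le Cp(x,y)\qquad\text{whenever }\lambda\ge C_0\omega.\tag{B.6}$$
Take $\lambda=C_0\omega$ in (B.5) and (B.6). Since $\mathcal E(C_0\omega)\le C_0^{3m+3}\mathcal E(\omega)$, the theorem holds with $c=c_4C_0^{-3m-3}$. $\square$

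## Appendix C: Proof of Theorem 3

The one-step kernels have Gaussian tails. By Fubini's theorem, $Q_\pi f(x)=\int f(y)q_\pi(x,y)\,dy$ for every Borel $f$ of at most exponential growth.

Let $Y=Y_1^{x,\varepsilon}$, and let $\chi$ be an independent vector with density proportional to $e^{-\langle z\rangle}$. Up to a constant depending only on $N$, the function $p_\lambda(x,\cdot)$ is the density of $\theta_1x+\varepsilon V_\lambda$, where $V_\lambda=Y+\chi/\lambda$.

*Parts 1 and 2.* Use (B.5) with $\lambda=1$, for which no smallness condition is needed. We have $\mathcal E(1)\le2\varepsilon^{m+1}\sum s_i^{r+1}$, so integration in $y$ gives part 2.

Both $P_1$ and $Q_\pi$ preserve constants, because $M_0=0$. In part 1 we may therefore replace $f$ by $f-f(\theta_1x)$. The error is then at most $C\mathcal E(1)\,\mathrm{Lip}(f)\,\varepsilon E|V_1|$, and $E|V_1|\le C$.

*Part 3.* By Lemma 2, there is $C_2\ge3$ such that, for all $\lambda\ge1$ and $\lambda'\ge4\lambda$,
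$$E\,e^{2\lambda\langle V_{\lambda'}\rangle}\le e^{2\lambda}\,E\,e^{2\lambda|Y|}\;E\,e^{|\chi|/2}\le e^{C_2\lambda^2}.$$
Put $\Omega=(C_2+1)\lambda$ and $\lambda'=C_0\Omega$. Then $\mathcal E(\lambda')\le C\mathcal E(\lambda)\le c_4$ if $c$ is small enough. By (B.5),
$$|P_1f(x)-Q_\pi f(x)|\le C\mathcal E(\lambda)\int|f(y)|\,p_{\lambda'}(x,y)\,dy .$$
By (B.6), the region $\langle(y-\theta_1x)/\varepsilon\rangle\le\Omega$ contributes at most $CP_1|f|(x)$ to the integral. Its complement contributes at most
$$CM\,E\big[e^{\lambda\langle V_{\lambda'}\rangle}1_{\{\langle V_{\lambda'}\rangle>\Omega\}}\big]\le CMe^{-\lambda\Omega+C_2\lambda^2}=CMe^{-\lambda^2}.$$
The statement about sets is the case $f=1_S$, $M=1$. $\square$

## Appendix D: Proof of Theorem 4

In this model $\theta_t$ is the identity, and $\rho$ does not depend on $\tau$. Put $R_0(z)=R(0,0,0,z)$, and let $H_k$ be the monic Hermite polynomials.

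*Step 1: the leading local error.* At $x=0$ and $\eta=0$, the derivatives of $Z$ in $\eta$ depend only on the values and derivatives of the coefficients at $0$. They therefore coincide with those of
$$\tilde Z=\eta^{-1}\big(e^{\eta W_1+(\iota-1/2)\eta^2}-1\big)=W_1+\sum_{j\ge1}\eta^jZ_j .$$
Here $Z_j$ is a polynomial of degree $j+1$ in $W_1$, and $Z_1$ has leading coefficient $1/2$. For smooth $g$ with polynomially growing derivatives,
$$\int gR_0\,dz=\sum_{k=1}^{m+1}\frac1{k!}\sum_{j_1+\dots+j_k=m+1}E\big[g^{(k)}(W_1)Z_{j_1}\cdots Z_{j_k}\big].$$
Gaussian integration by parts turns the $k$th term into the integral of $g\varphi$ against a polynomial of degree at most $m+1+2k$. By (A.3), the moments of $R_0$ of order less than $a$ vanish. Hence
$$R_0=\varphi\sum_{k=a}^{3m+3}\gamma_kH_k,\qquad\gamma_{3m+3}=\frac1{2^{m+1}(m+1)!}.$$
Moreover, $a!\,\gamma_a$ is the coefficient of $\eta^{m+1}$ in $E[\tilde Z^a]$. For $a=1,2,3$, with the corresponding value of $\iota$, this moment equals
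$$\frac{e^{\eta^2}-1}\eta,\qquad\frac{e^{\eta^2}-1}{\eta^2},\qquad\frac{e^{3\eta^2}-3e^{\eta^2}+2}{\eta^3},$$
respectively. In each case the coefficient of $\eta^{m+1}$ is positive for $m$ of the parity prescribed in (3.2). So $\gamma_a>0$.

*Step 2: the leading global error.* Let $g$ be bounded and Borel, and put $f=g(\cdot/\varepsilon)$. Apply (B.1) with $j=n$ to $f$ at $x=0$. By (A.2), the $i$th term is $(\varepsilon\sqrt{s_i})^{m+1}$ times the integral of
$$g\Big(\sqrt{1-t_i}\,z_0+\sum_{j\le i}\sqrt{s_j}\,z_j\Big)$$
against a product of one-step kernels. As $\varepsilon\to0$, this product converges pointwise to $R_0(z_i)\prod_{j<i}\varphi(z_j)$, and Lemma 2 provides a Gaussian majorant.

The image of $H_k\varphi\,dz$ under $z\mapsto\sqrt s\,z$ is $s^{k/2}(-\partial)^k$ applied to the $N(0,s)$ density. Its convolution with $N(0,1-s)$ is $s^{k/2}H_k\varphi$. Dominated convergence therefore gives
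$$\lim_{\varepsilon\to0}\frac{P_1f(0)-Q_\pi f(0)}{\varepsilon^{m+1}}=\int g\,\Pi\,\varphi\,dz,\tag{D.1}$$
where
$$\Pi=\sum_{k=a}^{3m+3}\gamma_kS_kH_k,\qquad S_k=\sum_is_i^{(m+1+k)/2}.$$
In the same way, $P_1f(0)\to\int g\varphi\,dz$. Note that $S_a=\sum s_i^{r+1}$ and $S_{3m+3}=\sum s_i^{2m+2}$.

*Step 3: the test functions.* The supremum of $|\int g\Pi\varphi\,dz|$ over $\|g\|_\infty\le1$, $\mathrm{Lip}(g)\le1$ is a norm on the polynomials $\Pi$ of degree at most $3m+3$. This space has finite dimension, so the supremum is at least $c\,\gamma_aS_a$. Together with (D.1), this proves part 1.

For $\lambda\ge1$, the polynomials $u\mapsto\lambda^{-k}H_k(\lambda u)$, $0\le k\le3m+3$, are monic and have uniformly bounded coefficients. The change of basis to the monomials is thus bounded, together with its inverse, uniformly in $\lambda$. It follows that
$$\max_{[0,\lambda]}|\Pi|\ge c\sum_k|\gamma_k|S_k\lambda^k\ge c'\varepsilon^{-m-1}\mathcal E(\lambda).$$

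By equivalence of norms again, $\max_{[0,\lambda]}|\Pi'|\le C\lambda^{-1}\max_{[0,\lambda]}|\Pi|$. So there is an interval $I\subset[0,\lambda]$ of length at least $c''$ on which $\Pi$ has constant sign and $|\Pi|$ is at least half its maximum. For $\lambda_0$ large and $\lambda\ge\lambda_0$, we have $\int_I\varphi\,dz\ge c''\varphi(\lambda)\ge2e^{-\lambda^2}$. Taking $g=1_I$ in (D.1) proves part 2. $\square$
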